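\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{ques}[teor]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Md}{Mod}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}

\title{Families of bricks in the heart of a t-structure: the case of a finite dimensional algebra}
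\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf We prove that Demonet's conjecture and the second brick-Brauer-Thrall conjecture hold up to one Happel-Reiten-Smal\o\ tilt. If a finite dimensional algebra $A$ over an algebraically closed field has infinitely many torsion pairs, then the heart of some functorially finite torsion pair contains infinitely many pairwise orthogonal bricks with the same class in the Grothendieck group. The derived versions of both conjectures follow for all algebras. In particular, $A$ is silting-discrete if, and only if, every bounded heart in $\D^b(A)$ has finitely many simple objects if, and only if, $\D^b(A)$ has countably many bounded t-structures. We also characterize when all iterated tilts of $\Md A$ are Grothendieck categories.}
\end{abstract}

{\bf Mathematics Subject Classification:} 16G10, 16G60, 16E35, 18E40, 18G80.

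\section{Introduction}

A torsion pair $\mathbf t$ in an abelian category determines a t-structure in the derived category, and hence a new abelian category, its heart $\Ht_{\mathbf t}$ (\cite{HRS}). A basic problem is to understand how far $\Ht_{\mathbf t}$ can be from a module category. Starting from a Grothendieck category, Parra and Saor\'in (\cite{PS}, \cite{PS2}) proved that $\Ht_{\mathbf t}$ is a Grothendieck category exactly when the torsionfree class is closed under direct limits.

Over a finite dimensional algebra $A$, one knows when all the hearts are again module categories. This is the case when $A$ is $\tau$-tilting finite or, equivalently, has finitely many bricks (\cite{DIJ}, \cite{AMV}, \cite{HKM}). Similarly, all bounded t-structures in $\D^b(A)$ come from silting complexes exactly when $A$ is silting-discrete (\cite{PSZ}, \cite{AMY}). The open problem is to identify the obstruction. An infinite family of bricks of the same dimension is one obstruction, and the second brick-Brauer-Thrall conjecture (\cite{Mo}) predicts that there is no other. Enomoto \cite{En} conjectured the weaker statement that a $\tau$-tilting infinite algebra has infinitely many pairwise orthogonal bricks. Demonet's conjecture (\cite[Question 3.49]{De}) says that such an algebra is $E$-infinite, that is, some lattice point lies outside its $g$-vector fan.

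These conjectures are known for particular classes of algebras (see, e.g., \cite{STV} and the references in \cite{MP}). For arbitrary algebras, the best results of which we know are recent. Asai \cite{As} proved that Demonet's conjecture implies Enomoto's. Mousavand and Paquette proved that a $\tau$-tilting infinite algebra has infinitely many bricks which are not $\tau$-rigid (\cite{MP2}), and that an $E$-infinite algebra has infinitely many stable bricks of the same dimension (\cite{MP}). None of these results produces a family of bricks of the same class from $\tau$-tilting infiniteness alone. We show that such a family always exists, provided that one looks for it in the hearts of the torsion pairs.

Our main results are the following. In all of them, $A$ is an arbitrary finite dimensional algebra over an algebraically closed field.

\begin{enumerate}
\item (Theorem \ref{teor.main}) If $A$ is $\tau$-tilting infinite, then there is a functorially finite torsion pair $\mathbf t$ in $\md A$ whose heart is the module category of an $E$-infinite algebra. In particular, $\Ht_{\mathbf t}$ contains infinitely many pairwise orthogonal bricks with the same class.

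\item (Part of theorem \ref{teor.derived}) $A$ is silting-discrete if, and only if, no bounded heart in $\D^b(A)$ contains infinitely many bricks with the same class. This is also equivalent to each of the following: every bounded heart has finitely many simple objects; there are countably many bounded t-structures; every Bridgeland stability condition has finitely many stable objects of each class and phase.

\item (Part of corollary \ref{cor.big}) All categories obtained from $\Md A$ by iterated tilting at torsion pairs are Grothendieck categories if, and only if, those which are Grothendieck categories have finitely many simple objects.
\end{enumerate}

We do not prove the conjectures in their original form, which would amount to taking the trivial torsion pair in result 1. Result 2 is their derived version, and it holds without restriction. It gives a converse to the criterion, used for instance in \cite{Fu}, that a family of orthogonal bricks in a heart rules out silting-discreteness.

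The proof counts the Jordan blocks of a nilpotent endomorphism of a large rigid complex in two ways. The $E$-finiteness of $A$ gives a lower bound, the $E$-finiteness of the tilted algebras gives an upper bound, and the two are incompatible. For the lower bound we use the reduction algorithm for matrix problems of Kleiner, Roiter and Drozd, in the bimodule form of \cite{CB1}. We follow only its generic branch, in the spirit of \cite{DW}. The quadratic form in step 2 of proposition \ref{prop.lower} is close to the criterion of Mousavand and Paquette on subquadratic growth of endomorphism algebras (see \cite[Section 1]{MP}). The main theorem of \cite{MP} is used only to translate $E$-infiniteness into a statement about bricks.

Section 2 fixes the terminology and states the known results that we use. Section 3 contains the two bounds. In section 4 we reduce result 1 to the situation of section 3, and in section 5 we deduce results 2 and 3.

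\section{Preliminaries and terminology}

We fix an algebraically closed field $k$. Algebras are finite dimensional over $k$, and the algebras $A$ and $B$ below are assumed to be basic. Modules are finite dimensional right modules, except when we write $\Md A$, and objects are counted up to isomorphism. A \emph{brick} is an object with endomorphism algebra $k$. Two bricks are \emph{orthogonal} when there are no nonzero morphisms between them.

Let $A$ have $n$ simple modules. We regard $K^b(\text{proj}A)$ as a subcategory of $\D^b(A)=\D^b(\md A)$. An object $T$ of a triangulated category is \emph{silting} when $\Hom(T,T[i])=0$, for all $i>0$, and $\thick T$ is the whole category. Basic silting objects are ordered by putting $T\geq T'$ when $\Hom(T,T'[i])=0$, for all $i>0$. A \emph{two-term complex} is a complex of projective modules concentrated in degrees $-1,0$. We call a two-term complex $X$ \emph{rigid} when $\Hom(X,X[1])=0$. The algebra is \emph{$\tau$-tilting finite} when it has finitely many basic two-term silting complexes. This is equivalent to having finitely many indecomposable rigid complexes, bricks or torsion pairs (\cite{DIJ}).

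The functor $H^0$ is full on two-term complexes. If $X$ is two-term and $L\in\D^b(A)$, there are exact sequences
\begin{equation}\label{eq.ses}
0\to\Hom(X,H^{i-1}(L)[1])\to\Hom(X,L[i])\to\Hom(X,H^i(L))\to 0.
\end{equation}
For a module $M$, the space $\Hom(X,M[1])$ is dual to $\Hom(M,H^{-1}(\nu X))$, where $\nu$ is the Nakayama functor.

Put $K_{\mathbb R}(A)=K_0(\text{proj}A)\otimes\mathbb R$. Its \emph{lattice points} are the elements of $K_0(\text{proj}A)$. Coordinates and the $\ell^1$-norm $|\theta|$ refer to the basis of indecomposable projective modules. Each $\theta$ is a linear form on dimension vectors, by the rule $[P](M)=\dim\Hom(P,M)$.

Let $\overline{\T}_\theta$ (resp. $\T_\theta$) consist of the modules all of whose nonzero quotients have $\theta\geq0$ (resp. $\theta>0$). Let $\overline{\F}_\theta$ (resp. $\F_\theta$) consist of those all of whose nonzero submodules have $\theta\leq0$ (resp. $\theta<0$). Then $(\overline{\T}_\theta,\F_\theta)$ and $(\T_\theta,\overline{\F}_\theta)$ are torsion pairs (\cite{BKT}). The \emph{$\theta$-semistable} modules form the abelian category $\W_\theta=\overline{\T}_\theta\cap\overline{\F}_\theta$, whose simple objects are the \emph{$\theta$-stable} modules. The two torsion pairs coincide when $\W_\theta=0$. For a fixed module, membership in any of these classes is given by finitely many rational linear inequalities on $\theta$.

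For a rigid complex $S$, we denote by $C(S)$ the cone spanned by the classes of its indecomposable summands, and by $C^\circ(S)$ its relative interior. A vector is \emph{rigid} when it lies in some $C(S)$. We will need the following known facts.

\begin{prop}\label{prop.known}
The following assertions hold:
\begin{enumerate}
\item (\cite{AIR}, \cite{DIJ}) Each rigid complex is a summand of a two-term silting complex, and the classes of the indecomposable summands of the latter form a basis of $K_0(\text{proj}A)$. The cones $C(S)$ form a fan, in which each cone of dimension $n-1$ is a face of exactly two maximal cones. A rigid complex is determined by its class $\theta$. Its minimal representative $T_\theta$ has no common nonzero summand in its two terms, so that $\dim_kT_\theta\leq|\theta|\dim A$.

\item (\cite{Y}, \cite{BST}, \cite{J}) If $\theta\in C^\circ(S)$, then $\T_\theta=\Fac H^0(S)$ and
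$$\overline{\T}_\theta=\{M:\Hom(S,M[1])=0\},\qquad\overline{\F}_\theta=\{M:\Hom(S,M)=0\}.$$
Moreover, $\W_\theta$ has $n-\dim C(S)$ simple objects.

\item (\cite{KY}, \cite{AIR}) A silting complex $T$ defines a bounded t-structure in $\D^b(A)$, with heart $\Ht_T=\{L:\Hom(T,L[i])=0\text{ for }i\neq0\}$, and $\Hom(T,?):\Ht_T\to\md\End(T)$ is an equivalence. The hearts obtained from two-term silting complexes are those of the functorially finite torsion pairs in $\md A$.

\item (\cite[Appendix A]{BY}) Let $T$ be a silting object of an algebraic, Hom-finite and Krull-Schmidt triangulated category. There is a full functor from $\add T*\add T[1]$ to the homotopy category of two-term complexes over $\End(T)$ which induces a bijection on basic silting objects.

\item (\cite{IY}, \cite[Section 4]{J}) Let $Q$ be an indecomposable rigid complex, with Bongartz completion $T$. Then assertion 4 applies to $T$ in $\mathcal C=K^b(\text{proj}A)/\thick Q$, and $\End_{\mathcal C}(T)$ has $n-1$ simple modules. The quotient functor gives a bijection from the basic two-term silting complexes with summand $Q$ to the basic silting objects of $\mathcal C$ in $\add T*\add T[1]$, and it is surjective on their endomorphism algebras.
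\end{enumerate}
\end{prop}

An algebra is \emph{$E$-finite} when all its lattice points are rigid, and \emph{$E$-infinite} otherwise. By adding contractible summands to $T_\theta$, one sees that $E$-finiteness means that, for all projective modules $P$ and $Q$, there is a morphism $b:P\to Q$ such that
\begin{equation}\label{eq.dense}
\Hom(P,Q)=\End(Q)\,b+b\,\End(P).
\end{equation}
This property is Morita invariant, and it passes from $A$ to $A^{op}$, to the quotients of $A$ and to the algebras $eAe$, with $e$ idempotent.

\begin{teor}[{\cite[Theorem A]{MP}}]\label{teor.MP}
If $A$ is $E$-infinite, then there is a lattice point $\theta$ for which there are infinitely many $\theta$-stable modules with the same dimension vector.
\end{teor}

\section{Endomorphisms of large rigid complexes}

In this section $B$ is an $E$-finite algebra and all complexes are over $B$. For two-term complexes $X$ and $Y$, we put
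$$\h^0(X,Y)=\Hom(X^{-1},Y^{-1})\oplus\Hom(X^0,Y^0),\qquad\h^1(X,Y)=\Hom(X^{-1},Y^0).$$
The map $\partial:\h^0\to\h^1$, $\partial\varphi=d_Y\varphi-\varphi d_X$, has the chain maps as its kernel and $\Hom(X,Y[1])$ as its cokernel.

\begin{defi}
A \emph{frame} consists of two-term complexes $\Delta_1,\dots,\Delta_s$ with linearly independent classes, together with subspaces $\K(\Delta_i,\Delta_l)\subseteq\h^0(\Delta_i,\Delta_l)$ and $\M(\Delta_i,\Delta_l)\subseteq\h^1(\Delta_i,\Delta_l)$. These subspaces are extended by matrices to finite direct sums $X$, $Y$ of the $\Delta_i$, and we require that:
\begin{enumerate}
\item[i)] under composition, $\K$ is a category and $\M$ is a $\K$-bimodule, and $\partial\K\subseteq\M$;
\item[ii)] in $\K$, the $\Delta_i$ are pairwise nonisomorphic and have local endomorphism algebras;
\item[iii)] for all $m\in\M(X,X)$ and $m'\in\M(Y,Y)$, the map $\varphi\mapsto\partial\varphi+m'\varphi-\varphi m$ induces a bijection $(\h^0/\K)(X,Y)\to(\h^1/\M)(X,Y)$.
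\end{enumerate}
The complexes $X_m=(X,d_X+m)$ are the \emph{twisted complexes} of the frame. We call $X_m$ \emph{triangular} when $m$ is a strictly triangular matrix, for some ordering of the summands of $X$. The \emph{cone} of the frame is $\sum_i\mathbb R_{\geq0}[\Delta_i]$.
\end{defi}

Every orthant is the cone of a frame: take each $\Delta_i$ to be $P_i$ or $P_i[1]$, where the $P_i$ are the indecomposable projective modules, with $\K=\h^0$ and $\M=\h^1$. Discarding some of the $\Delta_i$ from a frame gives a frame.

By condition iii, all chain maps between twisted complexes belong to $\K$, and $\Hom(X_m,Y_{m'}[1])$ is the cokernel of the twisted differential $\K(X,Y)\to\M(X,Y)$. By condition ii, the simple functors on $\K$ are the $V_i=\K(\Delta_i,?)/\rad\K(\Delta_i,?)$. A $k$-linear functor $G$ from $\K$ to finite dimensional vector spaces has a composition series, in which $V_i$ occurs $\dim G(\Delta_i)$ times.

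\begin{lemma}\label{lem.generic}
Consider a frame, with cone $C$. The following assertions hold:
\begin{enumerate}
\item For each direct sum $X$ of the $\Delta_i$, some twisted complex $X_m$ is rigid.
\item If $S$ is rigid and $C^\circ(S)$ meets $C$, then the class of each indecomposable summand of $S$ is a nonnegative integral combination of the $[\Delta_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The group $G=\text{Aut}(X^{-1})\times\text{Aut}(X^0)$ acts on $\h^1(X,X)$. By condition iii, the map $G\times\M(X,X)\to\h^1(X,X)$, $(g,m)\mapsto g\cdot(d_X+m)$, has surjective differential at $(1,0)$, and so it is dominant. The rigid differentials form a $G$-stable open subset, which is nonempty since $B$ is $E$-finite.

2) Both cones are rational, so $C^\circ(S)$ contains the class of some sum $X$. If $X_m$ is rigid, then $\add X_m=\add S$ in the homotopy category. Each indecomposable summand of $S$ is then the image of an idempotent chain endomorphism of $X_m$. This idempotent belongs to $\K$, where it is conjugate to the projection onto a sum of some of the $\Delta_i$.
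\end{proof}

\begin{lemma}\label{lem.reduction}
Consider a frame such that $\bigoplus_i\Delta_i$ is not rigid. Then there are indices $a\neq b$, with $\Hom(\Delta_a,\Delta_b[1])\neq0$, and an $m\in\M(\Delta_a,\Delta_b)$ with the following property. Replacing either $\Delta_a$ or $\Delta_b$ by $\Delta'=(\Delta_a\oplus\Delta_b)_m$ gives a frame, for suitable $\K'\subseteq\K$ and $\M'\subseteq\M$.
\end{lemma}
\begin{proof}
We use induction on $\sum_{i,l}\dim\M(\Delta_i,\Delta_l)$, which is nonzero. Let $\M'$ be a maximal proper sub-bimodule of $\M$, and let $\lambda:\M\to\M/\M'$ be the projection. We have $(\M/\M')(X,Y)\cong\Hom_k(V_aX,V_bY)$, for some $a$ and $b$.

Suppose that $\lambda\partial\neq0$ on $\K$. By the Leibniz rule, $\K'=\text{Ker}(\lambda\partial)$ is a subcategory of $\K$, and it satisfies condition ii. The map $\K/\K'\to\M/\M'$ is bijective, and twisting by elements of $\M'$ does not change it. So $(\K',\M')$ is a frame with the same $\Delta_i$, and the induction hypothesis applies.

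Suppose now that $\lambda\partial=0$, so that $\Hom(\Delta_a,\Delta_b[1])\neq0$. If $a=b$, then $\lambda(\partial\varphi+m\varphi-\varphi m)=0$, for all $\varphi\in\K(\Delta_a,\Delta_a)$ and $m\in\M(\Delta_a,\Delta_a)$. Then no $(\Delta_a)_m$ is rigid, which contradicts lemma \ref{lem.generic}. Hence $a\neq b$, and we choose $m\in\M(\Delta_a,\Delta_b)$ with $\lambda(m)\neq0$.

A direct sum $X$ of members of the new list is a twisted complex of the old frame. Applying $\lambda$ to its twisting gives a map $\alpha_X:V_aX\to V_bX$. All the $\alpha_X$ are injective if we replaced $\Delta_a$, and all are surjective if we replaced $\Delta_b$. The new differential induces the map
$$\K(X,Y)\to\Hom_k(V_aX,V_bY),\qquad\varphi\mapsto\alpha_YV_a(\varphi)-V_b(\varphi)\alpha_X.$$
It is surjective in both cases, since $V_a(\varphi)$ and $V_b(\varphi)$ can be prescribed arbitrarily. Let $\K'$ be its kernel. Conditions i and iii for $(\K',\M')$ follow as in the previous case. Finally, $\K'$ contains the nilpotent ideal $\rad\K$. The quotient is a full subcategory of the representations of the quiver with vertices $1,\dots,s$ and a single arrow $a\to b$. The members of the new list give pairwise nonisomorphic bricks there, which proves condition ii.
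\end{proof}

\begin{lemma}\label{lem.source}
In any frame, all the $\Delta_l$ are rigid and there is an index $i$ such that $\Hom(\Delta_l,\Delta_i[1])=0$, for all $l$.
\end{lemma}
\begin{proof}
Draw an arrow $l\to i$ when $\Hom(\Delta_l,\Delta_i[1])\neq0$. It is enough to show that there are no oriented cycles, loops included. Otherwise, choose a cycle of minimal length among all frames and discard the $\Delta_l$ outside it. Lemma \ref{lem.reduction} gives an arrow $a\to b$, with $a\neq b$, which belongs to the cycle by minimality. For each two-term complex $Z$, the triangle $\Delta_b\to\Delta'\to\Delta_a\stackrel{+}{\to}$ gives epimorphisms
$$\Hom(\Delta',Z[1])\to\Hom(\Delta_b,Z[1]),\qquad\Hom(Z,\Delta'[1])\to\Hom(Z,\Delta_a[1]).$$
So, by putting $\Delta'$ in the place of both $\Delta_a$ and $\Delta_b$, we get a shorter cycle.
\end{proof}

\begin{lemma}\label{lem.subquotient}
Let $i$ be as in lemma \ref{lem.source}, let $Z$ be a module with $[\Delta_i](Z)>0$ and let $X$ be a triangular twisted complex. Then the dual space $(V_iX)^*$ is a subquotient of $\Hom(H^0X,Z)$, as a right module over the algebra of chain endomorphisms of $X$.
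\end{lemma}
\begin{proof}
There are subcomplexes $0=X_0\subset X_1\subset\dots\subset X_r=X$ whose successive quotients are among the $\Delta_l$. When $X_u/X_{u-1}=\Delta_i$, the projection $X_u\to\Delta_i$ extends to a chain map $f_u:X\to\Delta_i$, because $\Hom(X/X_u,\Delta_i[1])=0$. The linear forms $V_i(f_u)$ are unitriangular with respect to the obvious basis of $V_iX$, so they span $(V_iX)^*$.

Consider the contravariant functor $G=\Hom((?)^0,Z)$ on $\K$, and choose $0\neq\psi\in\Hom(H^0\Delta_i,Z)\subseteq G(\Delta_i)$. Take consecutive terms $G''\subset G'$ of a composition series of $G$ such that $\psi\in G'(\Delta_i)\setminus G''(\Delta_i)$. Then $G'/G''\cong V_i^*$. The induced map
$$G'(X)\cap\Hom(H^0X,Z)\to(V_iX)^*$$
commutes with chain endomorphisms, since these belong to $\K$. It sends $\psi f_u$ to a nonzero multiple of $V_i(f_u)$, and so it is surjective.
\end{proof}

\begin{defi}
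An open cone $O\subseteq K_{\mathbb R}(B)\setminus\{0\}$ is \emph{isolating} when the set $\N$ of nonrigid vectors in $O$ is nonempty and closed in $K_{\mathbb R}(B)\setminus\{0\}$, and $\W_\theta=0$ for all $\theta\in\N$.
\end{defi}

For an endomorphism $t$ of a finite dimensional vector space $W$, we put $\nul(t|W)=\dim\text{Ker}(t)=\dim\text{Coker}(t)$. This number is invariant under duality, is subadditive along $t$-stable filtrations, and does not increase on passing to $t$-stable subquotients. For a complex $X$, we write $\nul(t|X)$ for $\nul(t|X^{-1}\oplus X^0)$.

We can now prove the lower bound.

\begin{prop}\label{prop.lower}
Let $O$ be an isolating cone. There are a vector $p\in\N$, a constant $c>0$ and a sequence of minimal indecomposable rigid complexes $U_h$, with $|[U_h]|\to\infty$ and $[U_h]/|[U_h]|\to p$, which have the following property. If $X=U_h^x$, with $x\geq1$, and $t$ is a chain endomorphism of $X$, then the algebra $\Lambda=\End(H^0X)$ satisfies
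$$\dim(\Lambda/\Lambda t)\geq c\cdot\dim_kX\cdot\nul(t|X).$$
\end{prop}
\begin{proof}
\emph{Step 1: a nested sequence of frames.} Among the frames whose cone meets $\N$, choose one with $s$ minimal, and fix a vector $p_0\in\N$ in its cone. As $p_0$ is not rigid, lemma \ref{lem.reduction} applies. The cones of the two new frames cover the old cone, so one of them contains $p_0$. By iteration, we get frames $(\Delta^j_1,\dots,\Delta^j_s)$, with simple functors $V^j_l$ and cones $C_0\supset C_1\supset\cdots$ containing $p_0$. At each step, the new complex takes the index of the one that it replaces. Put $C_\infty=\bigcap_jC_j$. We claim that $C_\infty\setminus\{0\}\subseteq\N$.

Let $F$ be the cone spanned by the classes of those $\Delta^j_l$ which are eventually constant in $j$. It is a proper face of $C_j$, for large $j$, so $p_0\notin F$ by the minimality of $s$.

Let us see that every rigid vector of $C_\infty$ lies in $F$. By lemma \ref{lem.generic}(2), it is enough to consider a vector whose coordinates $x_l$ are nonnegative integers in all the frames. Replacing $[\Delta_a]$ by $[\Delta_a]+[\Delta_b]$ changes $x_b$ into $x_b-x_a$ and preserves the other coordinates. So the coordinates stabilize, and then $x_a=0$ for each index $a$ which is replaced infinitely often. Hence the vector lies in $F$.

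Now let $0\neq\theta\in C_\infty$. The half-open segment $[p_0,\theta)$ does not meet the face $F$, and so consists of nonrigid vectors. Its intersection with $\N$ is then both open and closed in it. Hence the segment is contained in $\N$, and $\theta\in\N$ since $\N$ is closed. This proves the claim.

By lemma \ref{lem.source}, it follows that $F=0$, so $|[\Delta^j_1]|\to\infty$. We let $(U_h)$ be a subsequence of $(\Delta^j_1)$ whose directions converge to a vector $p$, which lies in $C_\infty\cap\N$. Each $U_h$ is rigid, has nonzero class and has a local algebra of chain endomorphisms, so it is minimal and indecomposable. It is also a triangular twisted complex of all the earlier frames. We will freely omit finitely many of the $U_h$.

\emph{Step 2: there are a nonzero module $Z\in\T_p$ and an $\varepsilon>0$ such that $Z^\mu$ embeds in $H^0U_h$, where $\mu=\lfloor\varepsilon|[U_h]|\rfloor$.}

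Put $M_\theta=H^0T_\theta$, for each lattice point $\theta$. Since $\W_p=0$, each indecomposable injective module $I$ has a submodule $I'\in\T_p$ with $I/I'\in\F_p$. These conditions persist on an open cone $O'$ containing $p$, which we take disjoint from $C(B[1])$. For a lattice point $\theta\in O'$, proposition \ref{prop.known}(2) gives $\dim\Hom(M_\theta,I)=\theta(I')$. So the dimension vector of $M_\theta$ is $L\theta$, for a fixed integral matrix $L$.

The rational quadratic form $q(\theta)=\theta(L\theta)$ takes the value $\dim\End(M_\theta)>0$ at each lattice point of $O'$. Hence $q\geq0$ on $O'$. If $q(p)=0$, then $p$ is a local minimum and lies in the radical of $q$. This radical is a rational subspace, so it contains lattice points of $O'$, which is absurd. Therefore $q(p)>0$.

Take a rational vector close to $p$ whose coordinates are strictly greater than those of $p$, and clear denominators. This gives a lattice point $\eta\in O'$ with $p(M_\eta)>0$, and such that $\overline{\T}_{\theta'}\subseteq\overline{\T}_\eta$ for all $\theta'$ in an open cone $O''\subseteq O'$ containing $p$. For the lattice points $\theta'\in O''$ we get $M_{\theta'}\in\overline{\T}_\eta$, that is, $\Hom(T_\eta,T_{\theta'}[1])=0$.

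If $\varepsilon$ is small and $h$ is large, then $\theta'=[U_h]-\mu\eta$ lies in $O''$. For the complex $T_\eta^\mu\oplus T_{\theta'}$, the block $\h^1(T_{\theta'},T_\eta^\mu)$ and the image of $\partial$ span $\h^1$. By the argument of lemma \ref{lem.generic}(1), some twist by an element of this block is rigid, and hence isomorphic to $U_h$ in the homotopy category. We get an exact sequence
$$M_\eta^\mu\to H^0U_h\to M_{\theta'}\to0.$$
Its first map is injective, because $L[U_h]=\mu L\eta+L\theta'$. We let $Z$ be the largest submodule of $M_\eta$ in $\T_p$. It is nonzero since $p(M_\eta)>0$.

\emph{Step 3: the estimate.} We have $\T_\theta=\overline{\T}_\theta$ on the connected set $C_\infty\setminus\{0\}$. So the condition $Z\in\T_\theta$ is open and closed on this set, and holds on all of it. By compactness, we can fix $j$ such that $\theta(Z)>0$, for all $0\neq\theta\in C_j$. Let $i$ be the index given by lemma \ref{lem.source} for the $j$-th frame.

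By the minimality of $s$, the set $C_\infty\setminus\{0\}$ meets no proper face of $C_j$. So we can fix $j'>j$ such that $C_{j'}\setminus\{0\}$ lies in the relative interior of $C_j$. Then $V^j_i(\Delta^{j'}_l)\neq0$, for all $l$. In other words, \emph{every} $V^{j'}_l$ is a composition factor of the restriction of $V^j_i$ to the $j'$-th frame.

On that frame, the functor $X\mapsto X^{-1}\oplus X^0$ has length $D=\sum_l\dim_k\Delta^{j'}_l$. For $h$ large, $X=U_h^x$ and $t$ as in the statement, lemma \ref{lem.subquotient} now gives
$$\nul(t|X)\leq D\max_l\nul(t|V^{j'}_lX)\leq D\nul(t|V^j_iX)\leq D\nul(t|\Hom(H^0X,Z)).$$
By step 2, $\Hom(H^0X,Z)^{\mu x}$ embeds in $\Lambda$ as a right module. Hence $\dim(\Lambda/\Lambda t)\geq\mu xD^{-1}\nul(t|X)$. This ends the proof, since $\dim_kX\leq x|[U_h]|\dim B$.
\end{proof}

The upper bound is contained in the proof of the next result.

\begin{prop}\label{prop.core}
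Let $O$ be an isolating cone. Then there is a rigid complex $X\oplus Y$, with $[X],[Y]\in O$, such that $\End(H^0X\oplus H^0Y)$ is $E$-infinite.
\end{prop}
\begin{proof}
Let $U=U_h$ be as in proposition \ref{prop.lower}, and put $M=H^0U$. It is nonzero for large $h$, as $p\notin C(B[1])$. Complete a minimal left $\add U$-approximation of $B$ to a triangle
$$B\longrightarrow X\stackrel{a}{\longrightarrow}Y\stackrel{+}{\longrightarrow},\qquad X=U^x.$$
Then $Y$ is two-term, and $a$ is a radical morphism. The approximation property gives $\Hom(Y,X[1])=0$. Since $\Hom(?,Y[1])$ is a quotient of $\Hom(?,X[1])$ on two-term complexes, $X\oplus Y$ is rigid. The directions of $[X]$ and $[Y]=x[U]-[B]$ tend to $p$, so both vectors are in $O$ for large $h$.

We claim that $x\to\infty$. We have $x=\dim\overline M$, where $\overline M=M/\rad(\End U)M\neq0$. Both $\overline M$ and $\rad(\End U)M$ lie in $\Fac M\subseteq\overline{\T}_{[U]}$. So $\End(U)\to\Hom(U,\overline M)$ is surjective, and $[U](\overline M)=\dim\Hom(U,\overline M)=1$. Suppose that $x$ is bounded along a subsequence. We may then assume that the dimension vector of $\overline M$ and the set of dimension vectors of its quotients are constant. Dividing by $|[U]|$ and passing to the limit, we get $\overline M\in\W_p=0$. This contradiction proves the claim.

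Suppose now that $\End(H^0X\oplus H^0Y)$ is $E$-finite, and put $\Lambda=\End(H^0X)$. We use the same letter for a chain map and for the map that it induces on $H^0$. By (\ref{eq.dense}), there is a chain map $b:Y\to X$ such that
\begin{equation}\label{eq.b}
\Hom(H^0Y,H^0X)=\Lambda b+b\End(H^0Y).
\end{equation}
Put $t=ba$ and $\ell=\dim_kU$. The entries of the matrix $t$ lie in the radical of the algebra of chain endomorphisms of $U$. This algebra acts faithfully on a space of dimension $\ell$, so $t^\ell=0$.

Put $E=\End(X)$ and $J=\Hom(Y,X)a$. The triangle gives isomorphisms
$$E/J\cong H^0X,\qquad\Hom(X,Y)/aE\cong\Hom(X,B[1])$$
of left and right $E$-modules, respectively. Let $\overline J$ be the image of $J$ in $\Lambda$, which contains $\Lambda t$. The first isomorphism gives
$$\dim\Lambda/(\overline J+t\Lambda)\leq\nul(t|H^0X)\leq\nul(t|X^0).$$
By (\ref{eq.b}), the space $(\overline J+t\Lambda)/(\Lambda t+t\Lambda)$ is contained in the image of the map
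$$\Hom(X,Y)\to\Lambda/(\Lambda t+t\Lambda),\qquad g\mapsto bg.$$
This map vanishes on $aE+\Hom(X,Y)t$. By the second isomorphism, its rank is at most $\nul(t|\Hom(X,B[1]))$. This is at most $\dim B\cdot\nul(t|X^{-1})$, since $\Hom(X,B[1])$ is a subquotient of $\Hom_k(X^{-1},B)$. Altogether,
$$\dim\Lambda/(\Lambda t+t\Lambda)\leq\dim B\cdot\nul(t|X).$$
Left multiplication makes $\Lambda/\Lambda t$ a module over $k[t]/(t^\ell)$, and the last inequality bounds its number of generators. Using proposition \ref{prop.lower}, we get
$$c\,x\,\ell\cdot\nul(t|X)\leq\dim(\Lambda/\Lambda t)\leq\ell\cdot\dim B\cdot\nul(t|X).$$
As $t$ is nilpotent, $\nul(t|X)>0$. Hence $x\leq c^{-1}\dim B$, which fails for large $h$.
\end{proof}

\section{When does the heart of a torsion pair contain a family of bricks?}

In general, a nonrigid vector may have nonzero semistable modules, so the previous section does not apply to it directly. We will find an isolating cone over the endomorphism algebra of a suitable rigid complex.

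In the three preparatory results, $A$ is an $E$-finite algebra such that each indecomposable rigid complex is a summand of only finitely many basic two-term silting complexes. These hypotheses pass to $A^{op}$, by the duality $X\mapsto\Hom_A(X,A)[1]$.

\begin{lemma}\label{lem.open}
If $S\neq0$ is rigid, then the finitely many cones $C^\circ(S')$ with $S\in\add S'$ cover a neighborhood of $C^\circ(S)$. In particular, the nonrigid vectors form a closed subset of $K_{\mathbb R}(A)\setminus\{0\}$. Moreover, a closed cone which contains the classes of infinitely many indecomposable rigid complexes contains a nonrigid vector.
\end{lemma}
\begin{proof}
Modulo the span of $C(S)$, the cones $C(S')$ form a finite fan. Its maximal cones have full dimension, and each cone of codimension one is a face of two of them. Such a fan is complete, which gives the first assertion. The others follow from it and from the compactness of the unit sphere.
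\end{proof}

\begin{lemma}\label{lem.mutation}
Let $S$ be a basic rigid complex. If $\Hom(S,X[1])\neq0$, for some two-term complex $X\in\thick S$, then $\thick S$ has a two-term silting object $S'>S$.
\end{lemma}
\begin{proof}
Consider a triangle $X\to X'\to R\to X[1]$ whose last map is a minimal right $\add S$-approximation. Then $R\neq0$, the map $X'\to R$ is radical, and $\Hom(S,X'[i])=0$ for $i>0$. Hence $X'\in\add S*\add S[1]*\dots*\add S[v]$, for some $v$ (see \cite[Section 2]{AI}). So there is a morphism $R'\to X'$, with $R'\in\add S$, which is surjective on $H^0$. Since $H^1X=0$, the radical morphism $R'\to R$ is also surjective on $H^0$.

Let $S_1$ be an indecomposable summand of $R$, and write $S=S_1\oplus S_2$. By Nakayama's lemma over $\End(S_1)$, a minimal right $\add S_2$-approximation $S_2'\to S_1$ is surjective on $H^0$. Its cocone $S_1^*$ is then isomorphic to a two-term complex. We take for $S'$ the right mutation $S_1^*\oplus S_2$, which is silting in $\thick S$ and satisfies $S'>S$ (\cite{AI}).
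\end{proof}

\begin{prop}\label{prop.window}
Suppose that $A$ is $\tau$-tilting infinite. After replacing $A$ by $A^{op}$ if necessary, there are a basic rigid complex $S$ and a rational polyhedral cone $\Omega$ in the linear span $\Pi$ of $C(S)$ such that:
\begin{enumerate}
\item $T_\theta\in\add S*\add S[1]$, for each lattice point $\theta\in\Omega$;
\item $\Omega$ contains a nonrigid vector;
\item if $\theta\in\Omega$ is nonrigid, then $\theta$ is an interior point of $\Omega$ in $\Pi$, and all vectors of $\Pi$ vanish on $\W_\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Denote by $\Pi_\theta$ the rational subspace of vectors which vanish on $\W_\theta$. Nonrigid vectors exist by lemma \ref{lem.open}. Choose one of them, $p$, such that $r=\dim\Pi_p$ is minimal, and put $\Pi=\Pi_p$. Choose $p$-stable modules $Z_1,\dots,Z_{n-r}$ with linearly independent dimension vectors, and put $Z=\bigoplus Z_i$. The nonzero vectors for which all the $Z_i$ are stable form an open cone $O_0$ in $\Pi$, which contains $p$.

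The cone $O_0$ contains lattice points, and these are rigid. Choose a basic rigid complex $S$ such that $C^\circ(S)$ contains some $\theta_0\in O_0$, with $\dim C(S)$ maximal. We have $\mathbf{R}\Hom(S,Z)=0$, so $C(S)\subseteq\Pi$. If $C(S)$ did not span $\Pi$, lemma \ref{lem.open} would give vectors of $O_0$ in the relative interior of a larger cone. So $\dim C(S)=r$ and, by proposition \ref{prop.known}(2), the $Z_i$ are all the simple objects of $\W_{\theta_0}$.

We claim that $\thick S$ is equal to
$$\D=\{X\in K^b(\text{proj}A):\mathbf{R}\Hom(X,Z)=0\}.$$
One inclusion is clear. For the other, complete $S$ to a two-term silting complex $T$. Let $L$ be a simple object of $\Ht_T$ corresponding to a summand of $T$ outside $\add S$. Then $\mathbf{R}\Hom(S,L)=0$. By (\ref{eq.ses}), the cohomology modules of $L$ lie in $\W_{\theta_0}$, so $L\in\thick Z$.

Given $X\in\D$, write $X\in\add T[u]*\dots*\add T[v]$. There is a triangle $T'[u]\to X\to X'\stackrel{+}{\to}$ whose first map is a minimal right $\add T[u]$-approximation, with $X'\in\add T[u+1]*\dots*\add T[v]$. By minimality, $\Hom(T',L)\cong\Hom(X,L[u])=0$, for each $L$ as above. Hence $T'\in\add S$ and $X'\in\D$, and the claim follows by induction on $v-u$.

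The category $\D$ contains $T_\theta$, for all lattice points $\theta\in O_0$. It therefore contains infinitely many indecomposable rigid complexes. Otherwise, finitely many cones of the fan would cover these lattice points, and hence would cover $p$.

We now apply lemma \ref{lem.mutation} repeatedly. If the process stops, we replace $S$ by the last complex obtained, and then $\Hom(S,X[1])=0$ for all two-term $X\in\D$. If it does not stop, then infinitely many indecomposable rigid $X\in\D$ satisfy $\Hom(X,S[1])=0$. In that case we pass to $A^{op}$, using $\Hom_A(?,A)[1]$ on complexes and $\Hom_k(?,k)$ on modules. These dualities preserve rigidity and semistability, and so they preserve $r$ and the description of $\D$. In both cases, we may assume that infinitely many indecomposable rigid $X\in\D=\thick S$ satisfy $\Hom(S,X[1])=0$.

Put $N=H^{-1}(\nu S)$ and
$$\Omega=\{\theta\in\Pi:Z\oplus N\in\overline{\F}_\theta\}.$$
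By proposition \ref{prop.known}(2), a lattice point $\theta$ lies in $\Omega$ exactly when $T_\theta\in\D$ and $\Hom(S,T_\theta[1])=0$. As $\Hom(T_\theta,S[i])=0$ for $i>1$, assertion 1 follows. Assertion 2 follows from lemma \ref{lem.open}.

Finally, let $\theta\in\Omega$ be nonrigid. All the $Z_i$ lie in $\W_\theta$, so $\Pi_\theta\subseteq\Pi$, and equality holds by the minimality of $r$. The cone $\Omega$ is defined in $\Pi$ by the finitely many inequalities $\eta(N')\leq0$, with $N'\subseteq Z\oplus N$. If one of them is an equality at $\theta$, then $N'\in\W_\theta$, and so that inequality is trivial on $\Pi$. Hence $\theta$ is an interior point.
\end{proof}

We come to the main result of the paper.

\begin{teor}\label{teor.main}
Let $A$ be a $\tau$-tilting infinite algebra. Then there is a two-term silting complex $T$ such that $\End(T)$ is $E$-infinite. If $\mathbf t$ is the associated functorially finite torsion pair in $\md A$, then the heart $\Ht_{\mathbf t}$ contains infinitely many pairwise orthogonal bricks with the same class in $K_0(\D^b(A))$.
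\end{teor}
\begin{proof}
The second assertion follows from the first one, proposition \ref{prop.known}(3) and theorem \ref{teor.MP}. Consider the condition
\begin{center}
$(*)$\quad $\End(T)$ is $E$-finite, for each two-term silting complex $T$.
\end{center}
It passes to the opposite algebra. It implies that the algebra itself and the endomorphism algebras of all its rigid complexes are $E$-finite.

Suppose that $A$ is $\tau$-tilting infinite and satisfies $(*)$, with $n$ minimal. For each indecomposable rigid complex $Q$, assertions 4 and 5 of proposition \ref{prop.known} show that the algebra $\End_{\mathcal C}(T)$ appearing there satisfies $(*)$. So it is $\tau$-tilting finite, and $Q$ is a summand of only finitely many basic two-term silting complexes. We may then take $S$, $\Pi$ and $\Omega$ as in proposition \ref{prop.window}.

The algebra $B=\End(S)$ is $E$-finite. We identify $K_{\mathbb R}(B)$ with $\Pi$, and this identifies their lattice points. For a lattice point $\theta\in\Omega$, write $T_\theta$ as the cone of a morphism $d:S'\to S''$ in $\add S$. Let $\overline T_\theta$ be the two-term complex $\Hom(S,d)$ over $B$. It has class $\theta$, and $H^0\overline T_\theta=\Hom(S,T_\theta)$. If $\eta\in\Omega$ is another lattice point, then
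\begin{equation}\label{eq.transfer}
\Hom(T_\theta,T_\eta[1])\cong\text{Coker}(\Hom(d,T_\eta))\cong\Hom(\overline T_\theta,\overline T_\eta[1]).
\end{equation}
In particular, $\overline T_\theta$ is the rigid complex of class $\theta$ over $B$. Moreover, each $B$-linear map $H^0\overline T_\theta\to H^0\overline T_\eta$ lifts to a commutative square in $\add S$, and so is induced by a morphism $T_\theta\to T_\eta$.

We claim that the set $O$ of nonzero interior points of $\Omega$ is an isolating cone for $B$. The intersection of $\Omega$ with a cone of the fan of $A$ or of $B$ is generated by finitely many lattice points. So (\ref{eq.transfer}) shows that a vector of $\Omega$ is rigid for $A$ if, and only if, it is rigid for $B$. By proposition \ref{prop.window} and lemma \ref{lem.open}, the nonrigid vectors of $\Omega$ form a nonempty subset $\N$ of $O$ which is closed in $\Pi\setminus\{0\}$.

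Let now $\theta\in\N$, and let $M$ be a $\theta$-semistable $B$-module. Complete $S$ to a two-term silting complex $T$. Since $B=e\End(T)e$, for an idempotent $e$, there is an $L\in\Ht_T$ with $\Hom(S,L)\cong M$. The vectors of $\Omega$ for which $M$ is semistable form a rational polyhedral cone, so $\theta$ is a nonnegative combination of lattice points $\eta$ of this cone. For each of them we have $\mathbf{R}\Hom(\overline T_\eta,M)=0$, which means that $\mathbf{R}\Hom(T_\eta,L)=0$. By (\ref{eq.ses}), the cohomology modules of $L$ are $\eta$-semistable, and so they are $\theta$-semistable. Proposition \ref{prop.window}(3) then gives
$$\dim M=\sum_i(-1)^i[S](H^iL)=0.$$
This proves the claim.

By proposition \ref{prop.core}, there are lattice points $\theta,\eta\in\Omega$ such that $\overline T_\theta\oplus\overline T_\eta$ is rigid and $\End_B(H^0\overline T_\theta\oplus H^0\overline T_\eta)$ is $E$-infinite. But this algebra is a quotient of $\End(T_\theta\oplus T_\eta)$, and $T_\theta\oplus T_\eta$ is rigid by (\ref{eq.transfer}). This contradicts $(*)$.
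\end{proof}

Silting complexes over a symmetric algebra are tilting complexes (\cite[Example 2.8]{AI}). So we get the following consequence, which applies in particular to blocks of finite groups.

\begin{cor}
A symmetric algebra with infinitely many bricks is derived equivalent, through a two-term tilting complex, to an algebra with infinitely many bricks of the same dimension.
\end{cor}

\section{Silting-discrete algebras and Grothendieck hearts revisited}

Recall that $A$ is \emph{silting-discrete} when all intervals in the poset of basic silting complexes are finite. A \emph{bounded heart} is the heart of a bounded t-structure in $\D^b(A)$.

\begin{teor}\label{teor.derived}
For any algebra $A$, the following assertions are equivalent:
\begin{enumerate}
\item $A$ is silting-discrete.
\item $\End(T)$ is $E$-finite, for each silting complex $T$.
\item No bounded heart contains infinitely many bricks with the same class.
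\item Every bounded heart has finitely many simple objects.
\item $\D^b(A)$ has countably many bounded t-structures.
\item Every Bridgeland stability condition on $\D^b(A)$ has finitely many stable objects of any given class and phase.
\end{enumerate}
When they fail, $\D^b(A)$ has at least $2^{\aleph_0}$ bounded t-structures.
\end{teor}
\begin{proof}
$2)\Longrightarrow1)$ Let $T$ be a silting complex. By proposition \ref{prop.known}(4), the endomorphism algebra of a two-term silting complex over $\End(T)$ is a quotient of that of a silting complex over $A$. By theorem \ref{teor.main}, $\End(T)$ is then $\tau$-tilting finite, so the interval between $T[1]$ and $T$ is finite. The finiteness of all these intervals implies silting-discreteness (\cite[Theorem 2.4]{AM}).

$1)\Longrightarrow3),4),5),6)$ By \cite{PSZ} or \cite{AMY}, each bounded heart is of the form $\Ht_T$. There are countably many basic silting complexes, since each lies between $A[m]$ and $A[-m]$, for some $m$. Each $\End(T)$ is $\tau$-tilting finite, so $\Ht_T$ has finitely many bricks. Finally, the stable objects of a given phase are bricks in a bounded heart.

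It remains to see that the failure of assertion 2 implies that of assertions 3 to 6. Let $\Gamma=\End(T)$ be $E$-infinite, and identify $\Ht_T$ with $\md\Gamma$. Theorem \ref{teor.MP} gives an infinite family of $\theta$-stable objects $M_\lambda\in\Ht_T$ with the same class, so assertion 3 fails.

The $M_\lambda$ are pairwise orthogonal bricks, so different subsets of the family generate different torsion classes in $\Ht_T$. Tilting at them gives at least $2^{\aleph_0}$ bounded t-structures.

Consider next the tilt of $\Ht_T$ at $(\overline{\T}_\theta,\F_\theta)$. The function $\theta$ is nonnegative on its heart and vanishes exactly on $\W_\theta$. So $\W_\theta$ is a Serre subcategory of that heart, and all the $M_\lambda$ are simple there.

Finally, the central charge $M\mapsto-\theta(M)+\sqrt{-1}\dim M$ defines a stability condition with heart $\md\Gamma$, for which all the $M_\lambda$ are stable of phase $1/2$.
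\end{proof}

We now return to the setting of \cite{PS}. Let $\mathfrak G(A)$ be the smallest class of categories which contains $\Md A$, is closed under equivalence, and contains $\Ht_{\mathbf t}$ whenever $\mathbf t$ is a torsion pair in a Grothendieck category of the class.

\begin{cor}\label{cor.big}
For any algebra $A$, the following assertions are equivalent:
\begin{enumerate}
\item Each category in $\mathfrak G(A)$ is equivalent to $\Md\Gamma$, for a finite dimensional algebra $\Gamma$.
\item Each category in $\mathfrak G(A)$ is a Grothendieck category.
\item Each Grothendieck category in $\mathfrak G(A)$ has finitely many simple objects.
\end{enumerate}
If $A$ is $\tau$-tilting infinite, then two successive tilts lead from $\Md A$ to a locally coherent Grothendieck category with infinitely many simple objects.
\end{cor}
\begin{proof}
Let $\mathfrak A$ be the class of algebras obtained from $A$ by repeatedly taking endomorphism algebras of two-term silting complexes. If $T$ is such a complex over $\Gamma$, then the torsion class $\text{Gen}(H^0T)$ in $\Md\Gamma$ has heart $\Md\End(T)$ (\cite{HKM}). So $\Md\Gamma\in\mathfrak G(A)$, for all $\Gamma\in\mathfrak A$. When $\Gamma$ is $\tau$-tilting finite, every torsion class in $\Md\Gamma$ has that form (\cite{AMV}). Hence assertion 1 holds as soon as all algebras in $\mathfrak A$ are $\tau$-tilting finite. It clearly implies the other two.

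$2)\Longrightarrow1)$ Let $\Gamma\in\mathfrak A$, and let $(\mathcal X,\mathcal Y)$ be a torsion pair in $\md\Gamma$. The torsion class $\T={}^\perp\mathcal Y$ in $\Md\Gamma$ is closed under products, since $\Hom(?,Y)\cong(?\otimes_\Gamma Y^*)^*$ for $Y\in\mathcal Y$. Its torsionfree class is closed under direct limits, by \cite[Theorem 4.8]{PS}. So each module in $\T$ is a directed union of modules in $\mathcal X$ (see the proof of \cite[Lemma 4.6]{PS}).

Consider the morphism from $\Gamma$ to a product whose components are all the morphisms from $\Gamma$ to modules in $\mathcal X$. It factors through some $M\in\mathcal X$, so that $\mathcal X=\Fac M$. Thus all torsion classes in $\md\Gamma$ are functorially finite, and $\Gamma$ is $\tau$-tilting finite (\cite{DIJ}).

$3)\Longrightarrow1)$ Suppose that some $\Gamma_0\in\mathfrak A$ is $\tau$-tilting infinite. By theorem \ref{teor.main}, one tilt of $\Md\Gamma_0$ gives $\Md\Gamma$, with $\Gamma$ $E$-infinite. As in the proof of theorem \ref{teor.derived}, some torsion pair $(\mathcal X,\mathcal Y)$ in $\md\Gamma$ has a heart $\Ht$ with infinitely many simple objects.

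By \cite{Sa}, the heart of the torsion pair $(\varinjlim\mathcal X,\varinjlim\mathcal Y)$ in $\Md\Gamma$ is a locally coherent Grothendieck category whose finitely presented objects form $\Ht$. The simple objects of $\Ht$ remain simple there, because their finitely generated subobjects are finitely presented. So assertion 3 fails. The case $\Gamma_0=A$ gives the final statement.
\end{proof}

By theorem \ref{teor.main}, Demonet's conjecture is equivalent to an affirmative answer to the following question, which we leave open.

\begin{ques}
Let $A$ be $\tau$-tilting infinite. Can the complex $T$ in theorem \ref{teor.main} always be taken to be $A$ itself?
\end{ques}

\end{document}
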